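\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\SO{{\rm SO}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\tr{\operatorname{tr}}

\title[Tensor spaces with complete intersection invariant ring]
{Classifying tensor spaces with complete intersection invariant ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all formats $(d_1,\ldots,d_k)$ for which the invariants of
$\SL_{d_1}\times\cdots\times\SL_{d_k}$ on
$\CC^{d_1}\otimes\cdots\otimes\CC^{d_k}$ form a complete intersection.
Up to castling, exactly four formats give a singular complete intersection.
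Two belong to binary forms. The others are $(3,3,4)$, a hypersurface, and
$(2,2,2,4)$, which has ten generators and two relations. To exclude the
remaining formats, we use a Chern class obstruction and a matching of weights
with roots that bounds the non-stable locus.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A positively graded affine $\CC$-algebra is a \emph{complete intersection} if it
is the quotient of a polynomial ring by a regular sequence. Polynomial rings and
hypersurfaces are the first examples. A \emph{format} is a tuple
$d=(d_1,\ldots,d_k)$ with $2\le d_1\le\cdots\le d_k$. We put
$$
V=\CC^{d_1}\otimes\cdots\otimes\CC^{d_k},\qquad n=\dim V,\qquad
G=\SL_{d_1}\times\cdots\times\SL_{d_k},\qquad R_d=\CC[V]^G .
$$
In quantum information theory, the elements of $R_d$ are called SLOCC invariants.

Which representations have a complete intersection invariant ring is a classical
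question. Nakajima~\cite{Nak} answered it for irreducible representations of
simple groups. For $\SL_n$, reducible representations are covered by
Shmelkin~\cite{Shm} and Braun~\cite{Bra}, from whose table we take the case of
binary forms. For irreducible representations of groups with several simple
factors, Littelmann~\cite{Lit} found those with a polynomial invariant ring.
The dimension of $R_d$ was computed in~\cite{BRV}, and Hilbert series for some
small formats, including $(3,3,4)$, in~\cite{BVW}. To our knowledge, the complete
intersections among the $R_d$ have not been determined.

We do this here for all $k$ and all dimensions. Other irreducible representations
of semisimple groups are not treated. If $d_k^2>n$, then $R_d=\CC$, and if
$d_k^2=n$, then $R_d$ is generated by a determinant. If $n/2<d_k^2<n$, we may
replace $d_k$ by the smaller number $n/d_k-d_k$, reorder, and drop entries equal
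to one. This \emph{castling transform} changes $R_d$ only by rescaling the
degrees, see~\cite{SK}. So it is enough to consider \emph{reduced} formats, those
with $2d_k^2\le n$. They have $k\ge3$.

\begin{introthm}\label{main}
For a reduced format $d$, the ring $R_d$ is a complete intersection if and only
if $d$ appears in the following table.
\begin{center}
\begin{tabular}{lll}
\toprule
format & degrees of minimal generators & degrees of relations\\
\midrule
$(2,2,2)$ & $4$ & \\
$(2,3,3)$ & $12$ & \\
$(2,4,4)$ & $8,12$ & \\
$(3,3,3)$ & $6,9,12$ & \\
$(2,2,2,2)$ & $2,4,4,6$ & \\
\midrule
$(2,5,5)$ & $20,40,60,90$ & $180$\\
$(2,6,6)$ & $12,24,36,60,90$ & $180$\\
$(3,3,4)$ & $12,24,24,36,48,108$ & $216$\\
$(2,2,2,4)$ & $4,8,8,8,12,12,12,12,16,24$ & $36,48$\\
\bottomrule
\end{tabular}
\end{center}
\end{introthm}

The rings in the first seven rows are known. What has to be proved are the last
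two rows and the completeness of the table.

Section~\ref{sec:tools} provides the obstruction and the codimension estimates
needed to apply it. Section~\ref{sec:isolated} treats three formats which these
estimates do not reach. Section~\ref{sec:general} excludes all further formats
and finishes the proof of Theorem~\ref{main}. No computer calculations are used.

\section{The basic tools}\label{sec:tools}

A tensor is \emph{stable} if its orbit is closed and its stabilizer is finite.
Let $V^s$ be the set of stable tensors, and let $V^\circ\subseteq V^s$ consist of
those whose stabilizer acts trivially on $V$. Both sets are open.
Following~\cite{Sch}, we call $d$ \emph{$3$-principal} if $V\setminus V^\circ$
has codimension at least three.

\subsection{An obstruction from Chern classes}

We use the familiar fact that the smooth part of an affine complete intersection
has stably trivial tangent bundle.

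\begin{lemma}\label{chern}
If $d$ is reduced and $3$-principal, then $R_d$ is not a complete intersection.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the action. By the slice theorem~\cite{Lun}, the map
$V^\circ\to X^\circ:=V^\circ/G$ is a principal $G/K$-bundle over a smooth open
subset of $\operatorname{Spec}R_d$. If $R_d$ is a complete intersection, the
Jacobian of its equations exhibits $TX^\circ$ as the kernel of a surjection of
trivial bundles. Hence $\operatorname{ch}_2(TX^\circ)=0$.

As an equivariant bundle on $V^\circ$, the pull-back of $TX^\circ$ is the quotient
of $V$ by the Lie algebra $\mathfrak g$. Since $V\setminus V^\circ$ has real
codimension at least six, the restriction
$$
H^4(BG,\QQ)=H^4_G(V,\QQ)\longrightarrow H^4_G(V^\circ,\QQ)=H^4(X^\circ,\QQ)
$$
is injective. So $\operatorname{ch}_2(V)=\operatorname{ch}_2(\mathfrak g)$ in
$H^4(BG,\QQ)$. This says that
$$
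\tr_V(\xi^2)-\tr_{\mathfrak g}\big((\operatorname{ad}\xi)^2\big)
=\sum_i\Big(\frac n{d_i}-2d_i\Big)\tr(\xi_i^2)
$$
vanishes for all $\xi=(\xi_i)\in\mathfrak g$. Thus $n=2d_i^2$ for all $i$, which
forces $d=(2,2,2)$. But then $\dim V<\dim G$, and $V^\circ$ is empty.
\end{proof}

\subsection{Matching weights with roots}

The standard basis of $V$ is indexed by \emph{cells} $j=(j_1,\ldots,j_k)$ with
$1\le j_i\le d_i$. Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ consist of real
diagonal matrices. The \emph{weight} of a cell is $t(j)=\sum_i\lambda_i(j_i)$, and
$V_{\ge0}(\lambda)$ is the span of the cells of nonnegative weight. By the
Hilbert--Mumford criterion, $V\setminus V^s$ is a finite union of sets
$G\cdot V_{\ge0}(\lambda)$ with $\lambda\neq0$ and all $\lambda_i$ traceless.

Andreev, Vinberg and Elashvili~\cite{AVE} compare the squares of weights and
roots. We compare absolute values, which also controls the codimension. Write
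$t_\pm=\max(\pm t,0)$.

\begin{lemma}\label{match}
Let $\lambda$ be arbitrary. If $G\cdot V_{\ge0}(\lambda)$ has codimension at most
$s$, then
$$
\sum_j t(j)_-\ \le\ \sum_i\sum_{p<q}|\lambda_i(p)-\lambda_i(q)|+s\max_j t(j)_- .
$$
\end{lemma}

\begin{proof}
By generic smoothness, $\mathfrak g v+V_{\ge0}(\lambda)$ has codimension at most
$s$ for some $v\in V_{\ge0}(\lambda)$. Elements of $\mathfrak g$ of nonnegative
weight preserve $V_{\ge0}(\lambda)$. Hence the map
$\mathfrak g_{<0}\to V/V_{\ge0}(\lambda)$, $\xi\mapsto\xi v$, has a cokernel of
dimension at most $s$.

Write its matrix in terms of root vectors and cells, and take a nonzero term of a
nonzero minor of maximal size. It matches all but at most $s$ negative cells with
distinct roots. If a cell of weight $t$ is matched with a root of weight
$\alpha$, then $v$ has a nonzero component of weight $t-\alpha$. Thus
$|t|\le|\alpha|$. Summing over the cells gives the assertion.
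\end{proof}

If $\lambda_i$ is traceless and increasing, we put
$\delta_{ix}=\lambda_i(x+1)-\lambda_i(x)\ge0$. Then
\begin{equation}\label{gaps}
\lambda_i(p)=\sum_{x=1}^{d_i-1}\delta_{ix}\Big(\frac x{d_i}-\mathbf 1_{p\le x}\Big),
\qquad
\sum_{p<q}|\lambda_i(p)-\lambda_i(q)|=\sum_{x=1}^{d_i-1}x(d_i-x)\,\delta_{ix}.
\end{equation}
So a single function on the cells can rule out all $\lambda$ at once.

\begin{lemma}\label{cert}
Suppose that a function $J$ from the cells to $[0,1]$ satisfies
$$
\sum_{j_i\le x}J(j)-\frac x{d_i}\sum_jJ(j)\ >\ (d_i-x)\Big(x+\frac s{d_i}\Big)
\qquad\text{for all $i$ and }1\le x<d_i .
$$
Then $V\setminus V^s$ has codimension greater than $s$.
\end{lemma}

\begin{proof}
Let $\lambda\ne0$ be traceless, with all $\lambda_i$ increasing. Multiply the
hypotheses by $\delta_{ix}$ and add them. By~\eqref{gaps}, the left side becomes
$-\sum J(j)t(j)\le\sum t(j)_-$. The right side becomes that of Lemma~\ref{match},
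since the smallest weight is $t(1,\ldots,1)$. So the inequality of
Lemma~\ref{match} fails.
\end{proof}

The hypothesis involves only the \emph{slice sums} $\sum_{j_i=p}J(j)$.

\begin{example}\label{ex2224}
Let $d=(2,2,2,4)$. Put $J=1$ for $j_4=1$ and $J=0$ for $j_4=4$. According as
$j_1+j_2+j_3=3,4,5,6$, put $J=1,1,\frac13,0$ for $j_4=2$ and $J=1,\frac23,0,0$ for
$j_4=3$. The slice sums are $\frac{29}3,\frac{19}3$ for $i\le3$ and $8,5,3,0$ for
$i=4$. Lemma~\ref{cert} applies with $s=1$.
\end{example}

\subsection{Finite stabilizers}

Here we use the usual count of fixed spaces against conjugacy classes.

\begin{lemma}\label{finite}
Let $d$ be reduced and suppose that
$$
\min\Big(n-\sum_{i\ge l}d_i^2,\ \frac n2-d_l^2\Big)>\frac{d_l^2}{d_l-1}
\qquad\text{for all }l<k .
$$
Then $V^s\setminus V^\circ$ has codimension at least three in $V$.
\end{lemma}

\begin{proof}
This set is covered by finitely many sets $G\cdot V^g$, where $g=(g_i)$ has finite
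order, acts nontrivially and fixes a stable tensor. Let $S$ be the set of those
$i$ for which $g_i$ is not scalar. Then $|S|\ge2$, since a stable tensor does not
lie in a proper subspace with respect to any factor. So $l:=\min S<k$.

Put $\gamma_i=1-\sum_\zeta(m_{i\zeta}/d_i)^2$, where the $m_{i\zeta}$ are the
multiplicities of the eigenvalues of $g_i$. The class of $g$ has dimension
$\sum d_i^2\gamma_i$, and $\gamma_l\ge2(d_l-1)/d_l^2$.

The number $\dim V^g/n$ is the scalar product of two probability vectors: the
eigenvalue distribution of $g_i^{-1}$, and the convolution of the distributions of
all other factors. Convolution with a probability vector does not increase the
Euclidean norm. Hence $\dim V^g/n\le1-(\gamma_i+\gamma_{i'})/2$ for all $i\neq i'$.
If $\gamma_p\ge\gamma_q$ are the two largest of the $\gamma_i$, we get
$$
\operatorname{codim}G\cdot V^g\ge\alpha\gamma_p+\beta\gamma_q,\qquad
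\alpha=\frac n2-d_p^2\ge0,\qquad
\beta=\frac n2-\sum_{i\in S\setminus\{p\}}d_i^2 .
$$
Here $\alpha+\beta\ge n-\sum_{i\ge l}d_i^2>0$. If $\beta<0$ or $p\ne l$, the bound
is at least $(\alpha+\beta)\gamma_l$. Otherwise it is at least
$(n/2-d_l^2)\gamma_l$. In both cases it exceeds two.
\end{proof}

\section{The isolated cases}\label{sec:isolated}

We turn to $(3,3,4)$, $(2,2,2,3)$ and $(2,2,2,4)$. In the last two cases we combine
two factors to $W=\CC^2\otimes\CC^2$, on which $\SL_2\times\SL_2$ acts as $\SO(W)$.

\subsection{The case $(3,3,4)$}

In this subsection, degrees are divided by $12$.

\begin{proposition}\label{p334}
The ring $R_{(3,3,4)}$ is a hypersurface. It has generators
$b_1,b_2,a_2,a_3,r_4,z_9$, indexed by their degrees, and the relation
$$
z_9^2=r_4^{-3}\operatorname{disc}_t\big((t^3+a_2t+a_3)^2+r_4(t^2+b_1t+b_2)\big),
$$
whose right side is a polynomial.
\end{proposition}

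Let $C$ be the ring of $\SL_3$-invariants of six vectors $p_1,\ldots,p_6\in\CC^3$
having the same degree in each vector, graded by this degree. Coble's theorem,
see~\cite{DO,HMSV}, states that
$$
C=\CC[x_1,\ldots,x_6,\Upsilon]\Big/
\Big(\sum x_i,\ 16\Upsilon^2-\big(\sum x_i^2\big)^2+4\sum x_i^4\Big).
$$
The $x_i$ span the products of determinants $[ijk][lmn]$, and $S_6$ permutes them
through an outer automorphism. The invariant $\Upsilon$ has degree two, is
alternating, and vanishes exactly when the six points lie on a conic. Let $\nu$ be
the order of vanishing along the locus where $p_1$ and $p_2$ are proportional.

\begin{lemma}\label{hilb}
We have $R_{(3,3,4)}\cong\{F\in C[\Upsilon^{-1}]^{S_6}:\nu(F)\ge0\}$ as graded rings.
\end{lemma}

\begin{proof}
View tensors as $3\times4$ matrices of linear forms on $\PP^2$. Let $\Omega$ be the
set where the maximal minors have no common factor. A matrix outside $\Omega$ drops
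rank somewhere on every line. Each line imposes an irreducible hypersurface
condition in this way, and different lines give different hypersurfaces. So
$V\setminus\Omega$ has codimension at least two.

Let $\mathcal H\subset\operatorname{Hilb}^6(\PP^2)$ be the open set of schemes on no
conic. By the Hilbert--Burch theorem, $\Omega\to\mathcal H$ is a principal bundle
for $(\GL_3\times\GL_4)/\CC^*$, compare~\cite{Dre,ABCH}. Hence
$\operatorname{Pic}\mathcal H$ is the character group $\ZZ$ of this group, whose
generator belongs to semi-invariants of ordinary degree $12$. The ring
$\CC[V]^{\SL_3\times\SL_4}$ is the sum of the spaces of sections of all line
bundles on $\mathcal H$.

By~\cite{Fog}, the Picard group of the Hilbert scheme is generated by
$\det\mathcal O^{[6]}$ and the bundle $H$ induced by $\mathcal O(1,\ldots,1)$. On
$\mathcal H$, the bundle $\det\mathcal O(2)^{[6]}=H^2\otimes\det\mathcal O^{[6]}$ is
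trivial. So $H$ generates $\operatorname{Pic}\mathcal H$. Since linearizations for
the group $\SL_3$ of the plane are unique,
$R_{(3,3,4)}=\bigoplus_mH^0(\mathcal H,H^m)^{\SL_3}$.

Over the locus of reduced schemes in $\mathcal H$, the invariant sections form
$C[\Upsilon^{-1}]^{S_6}$. The complement of this locus is a prime divisor. Near its
general point, the Hilbert scheme is the quotient of the blow-up of $(\PP^2)^6$ in
a diagonal. So a section extends if and only if $\nu\ge0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p334}]
Number the $x_i$ such that the transposition of $p_1,p_2$ acts as $(12)(34)(56)$.
Write $x_{2i-1}=m_i+h_i$ and $x_{2i}=m_i-h_i$. We claim that $\nu(m_i)=0$,
$\nu(h_i)=1$, and that $m_1,m_2,h_1,h_2,h_3$ have algebraically independent leading
forms.

Normalize $p_1=(0,1)$, $p_2=(u,1)$ and $p_i=(y_i,\zeta_i)$ for $i\ge3$, where
$u,y_i\in\CC^2$. At $u=0$, the $m_i$ span the products $[y_iy_j][y_ky_l]$, two of
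which are independent. The $h_i$ span the products $[12i][jkl]=\pm[uy_i]\mu_i$. Here
$\mu$ runs through the linear relations $\sum\mu_iy_i=0$ as $\zeta$ varies. For
$y_i=(1,\eta_i)$ with distinct $\eta_i$, these relations are
$\mu_i=\ell(\eta_i)/\prod_{j\ne i}(\eta_i-\eta_j)$ with $\deg\ell\le1$. Every
quadratic polynomial is a product of two linear ones. So the $h_i$ take all values
for general fixed $y$, and the claim follows.

Now write
$$
\prod(t-x_i)=(t^3+a_2t+a_3)^2+r(t),\qquad r(t)=r_4t^2+r_5t+r_6 .
$$
The five coefficients generate the symmetric polynomials in the $x_i$, and Newton's
identities give $r_4=\Upsilon^2$. Expand the product as
$\prod((t-m_i)^2-h_i^2)$. The leading form of $t^3+a_2t+a_3$ is $q(t)=\prod(t-m_i)$,
and that of $r$ takes the value $-h_i^2q'(m_i)^2$ at $m_i$. Hence the five
coefficients have algebraically independent leading forms, with $\nu(a_i)=0$ and
$\nu(r_i)=2$.

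Let $\Delta$ be the Vandermonde product of the $x_i$ and put $z_9=\Delta/\Upsilon^3$.
Then $\nu(z_9)=0$, and
$$
C[\Upsilon^{-1}]^{S_6}=L\oplus Lz_9,\qquad L=\CC[a_2,a_3,r_4^{\pm1},r_5,r_6].
$$
The leading form $-\sum h_i^2q'(m_i)$ of $\Upsilon^2$ is not a square in $\CC(m,h)$.
So leading forms from the two summands never cancel. An element of $L$ has $\nu\ge0$
if and only if all its monomials have nonnegative total degree in $r_4,r_5,r_6$.
These elements form the polynomial ring in $a_2,a_3,r_4$, $b_1=r_5/r_4$ and
$b_2=r_6/r_4$. Lemma~\ref{hilb} gives the generators, and the relation is
$z_9^2=\Delta^2/r_4^3$.
\end{proof}

\subsection{The case $(2,2,2,3)$}

\begin{proposition}\label{p2223}
The ring $R_{(2,2,2,3)}$ is not a complete intersection.
\end{proposition}

\begin{proof}
As in~\cite{Nak,Shm}, we pass to a slice. Identify $\CC^3$ and $W$ with the spaces
of binary quadrics and cubics. The multiplication tensor in
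$\CC^2\otimes\CC^3\otimes W$ has stabilizer $\SL_2\times\mu_3$ in
$\SL_2\times\SL_3\times\GL(W)$. Its orbit is therefore open and affine, so it is the
complement of a $G$-invariant hypersurface. Thus
$\operatorname{Spec}R_{(2,2,2,3)}$ has the open subset
$$
\big(\SO(W)\backslash\GL(W)\big)/\!\!/(\SL_2\times\mu_3).
$$
The homogeneous space is an unramified double cover of the set of nondegenerate
forms in $S^2W\cong S^6\CC^2\oplus S^2\CC^2$, on which $\mu_3$ acts faithfully by
scalars.

For small $\varepsilon\ne0$, the form $(\varepsilon(x^6+y^6),xy)$ is nondegenerate
and has a closed orbit. An element of its stabilizer preserves the discriminant of
$xy$, so it has trivial component in $\mu_3$. The stabilizer is therefore the group
$\mu_6$ in the diagonal torus. It fixes both points of the cover, and $-1$ acts
trivially. The slice is $S^6\CC^2$ with a group of order three, whose generators have
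four eigenvalues different from one.

By Kac and Watanabe~\cite{KW}, a finite linear group with complete intersection
invariant ring is generated by elements with at most two such eigenvalues. So by the
slice theorem, $\operatorname{Spec}R_{(2,2,2,3)}$ is not a local complete
intersection.
\end{proof}

\subsection{The case $(2,2,2,4)$}

In this subsection, degrees are divided by $4$.

\begin{proposition}\label{p2224}
The ring $R=R_{(2,2,2,4)}$ is a complete intersection of the form
$$
R=P[\beta,w]/(\beta w-h,\ w^2+\beta^4+F_1\beta^2+F_2).
$$
Here $P$ is a polynomial ring with generators of degrees $1,2,2,2,3,3,3,4$, the
elements $\beta,w$ have degrees $3,6$, and $h,F_1,F_2\in P$ have degrees $9,6,12$.
\end{proposition}

The wedge product is a quadratic form on $\Lambda^2W$, and $\SL(W)$ maps onto
$\SO(\Lambda^2W)$. There is an orthogonal decomposition
$\Lambda^2W=\Lambda_+\oplus\Lambda_-$ into spaces of dimension three such that
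$\SO(W)$ maps onto $\SO(\Lambda_+)\times\SO(\Lambda_-)$. A tensor
$v\in\CC^2\otimes W\otimes\CC^4$ has a Pl\"ucker vector $\omega$ in
$$
\Lambda^4(\CC^2\otimes W)=S^4\CC^2\ \oplus\ \big(S^2\CC^2\otimes\mathfrak{sl}(W)\big)
\ \oplus\ S^2_0(\Lambda^2W).
$$
Let $E=E(v)$ be the last component, a traceless self-adjoint endomorphism of
$\Lambda^2W$.

\begin{lemma}\label{covE}
The covariant $E$ has the following properties.
\begin{enumerate}
\item For general $v$, it is diagonalizable with three double eigenvalues. Every
traceless self-adjoint endomorphism of this kind occurs.
\item For general $v$, it determines the $\SL_2\times\SL_4$-orbit of $v$.
\item The ring $\CC[V]^{\SL_2\times\SL_4}$ is integral over the ring generated by the
entries of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general pencil of $4\times4$ matrices is diagonalizable. So
$v=\sum p_j\otimes q_j\otimes r_j$ with unimodular bases $(q_j)$ and $(r_j)$. Then
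$\omega$ is fixed by the diagonal torus of $\SL(W)$. It is the element
$p_1\otimes\cdots\otimes p_4$ of the zero weight space $(\CC^2)^{\otimes4}$, and $E$
is its projection to the plane of $\SL_2$-invariants. Thus $E$ acts by scalars
$e_1,e_2,e_3$ on the three planes $\langle q_i\wedge q_j,q_k\wedge q_l\rangle$, and
the $e_i$ span the multilinear invariants of the $p_j$.

These invariants take all values with $\sum e_i=0$, which gives (1). The six
decomposable lines in the eigenspaces determine the lines $\CC q_j$. The $e_i$ then
determine the $\SL_2$-orbit of a general $p_1\otimes\cdots\otimes p_4$. This gives (2).

For (3), we have to show that $\omega$ is $\SL_2$-unstable if $E=0$. The quadratic
forms on the cone over the Grassmannian are dual to $S_{(2,2,2,2)}(\CC^2\otimes W)$.
Subtracting the dimension of the space of weight two from that of weight zero, we find
$$
(20^2+15^2+1)-(20^2+4^2)=210
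$$
invariants of $\SL_2$. The quadratic forms in $E$ also form a space of dimension
$210$. Its irreducible summands have dimensions $1,20,84,105$, and none vanishes on
the image of $E$. Indeed, in general $\tr E^2\neq0$, the endomorphism $E^2$ is not
scalar, and the form given by $E$ is nondegenerate on some isotropic plane. For the
last point, write $E=\operatorname{diag}(e_i)\otimes1$ on $\CC^3\otimes\CC^2$ and
take $u\otimes\CC^2$ with $\sum u_i^2=0\ne\sum e_iu_i^2$.

So $E=0$ implies that all quadratic $\SL_2$-invariants of $\omega$ vanish. The middle
component then involves only squares in $S^2\CC^2$. It is therefore of the form
$x^2\otimes N$ for a basis $x,y$ of $\CC^2$. Give $x,y$ the weights $1,-1$. If all
weights of $\omega$ are positive, we are done. Otherwise its lowest component is
decomposable and lies in $S^4\CC^2$. It represents an $\SL(W)$-stable subspace, which
must be $y\otimes W$. Hence $\omega$ represents the graph of a map
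$y\otimes W\to x\otimes W$. This map is given by the component of weight $-2$, so it
is $\SL(W)$-invariant and thus scalar. Then $\omega$ represents $\ell\otimes W$ for a
line $\ell$ and is unstable.
\end{proof}

We also need the classical invariants of two symmetric $3\times3$ matrices $A,B$ under
$\SO_3$. Write
$$
\det(z+xA+yB)=\sum c_{lm}x^ly^mz^{3-l-m}.
$$
The nine nonconstant $c_{lm}$ are algebraically independent. The invariant ring is
obtained by adjoining $\tau=\tr(A^2B^2)$, subject to one monic cubic equation. Apart
from the two traces, this is the ring of invariants of two binary quartics,
see~\cite{BP,You}.

\begin{proof}[Proof of Prop.~\ref{p2224}]
We construct a hypersurface $R'\subset R$, show that $R$ is its normalization, and
compute the conductor.

\emph{The hypersurface.} Let $A,B$ be the $\Lambda_+$-blocks of $E,E^2$, let $M$ be the
off-diagonal block of $E$, and put $\beta=\det M$. Write
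$p(t)=\prod(t-e_i)=t^3+It+J$. Then $I,J$ are invariants and $p(E)=0$. The endomorphism
$E^2+e_iE+e_i^2+I$ has rank at most two, and $B=A^2+MM^T$. Hence
\begin{equation}\label{eqs}
\det(B+tA+t^2+I)\equiv0\pmod{p(t)},\qquad \beta^2=\det(B-A^2).
\end{equation}
The congruence expresses $c_{21},c_{12},c_{03}$ as polynomials in
$$
c_{10},\quad c_{20},\ c_{01},\ I,\quad c_{30},\ c_{11},\ J,\quad c_{02},
$$
which have degrees $1,2,2,2,3,3,3,4$. Let $P$ be the polynomial ring on these eight
symbols. The second equation in~\eqref{eqs} reads $\beta^2=-\tau+f$ with $f\in P$.
Substituting it into the cubic equation for $\tau$ gives
$$
F=\beta^6+F_1\beta^4+F_2\beta^2+F_3\in P[\beta],
$$
homogeneous of degree $18$. The zeros of $F$ are exactly the values of the nine
invariants on solutions $(A,B,I,J,\beta)$ of~\eqref{eqs}.

Every solution with distinct $e_i$ comes from a tensor. Indeed, the symmetric matrices
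$A_i=(B+e_iA+e_i^2+I)/p'(e_i)$ are singular, and
$$
\sum A_i=1,\qquad\sum e_iA_i=A,\qquad\sum e_i^2A_i=B .
$$
Write $A_i=N_i^TN_i$ with $N_i$ of size $2\times3$. The $N_i$ embed $\Lambda_+$
isometrically into $(\CC^2)^3$. Extend this embedding to an isometry on $\Lambda^2W$,
pull back $\bigoplus e_i$, and use Lemma~\ref{covE}(1). A reflection of $\Lambda_-$
adjusts the sign of $\beta$. As $F$ is monic, these solutions are dense in $\{F=0\}$.
So this hypersurface is the closure of the image of $V$ and is irreducible as a set.

Consider $I=J=0$ together with
$$
A=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&0&\frac14\\0&-2&0\\4&0&1\end{pmatrix}.
$$
These matrices are self-adjoint for the antidiagonal form. We have
$\det(z+xA+yB)=z^3-4y^2z+4x^2y$ and $\det(B-A^2)=-8$. This gives a zero $o$ of $F$ at
which $c_{02}$ and $\beta$ are the only nonzero coordinates. By homogeneity, $F$
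restricts to $\beta^2(\beta^4+\text{const}\cdot c_{02}^3)$ on the plane of these two
coordinates. Hence $\partial F/\partial\beta\ne0$ at $o$. So $F$ is irreducible, the
nine invariants generate $R'=P[\beta]/(F)$, and $o$ is a smooth point.

\emph{Birationality.} The above pair $(A,B)$ is stable under $\SO_3$, since a common
eigenvector would give a linear factor of the cubic. So the pair is also stable for
general $v$, and $R'$ determines it up to $\SO(\Lambda_+)$. Next, $MM^T=B-A^2$ and
$\det M=\beta\neq0$ determine $M$ up to $\SO(\Lambda_-)$. If $D$ is the remaining block
of $E$, the $\Lambda_+$-block of $p(E)=0$ determines $MDM^T$ and hence $D$. By
Lemma~\ref{covE}(2), the rings $R'$ and $R$ have the same field of fractions.

\emph{Finiteness.} Suppose that the nine invariants vanish at $v$. Then $E^3=0$, and
$\tau$ and all nonconstant $c_{lm}$ vanish. So all nonempty words in $A,B$ have trace
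zero. The invariants of $E$ under ${\rm O}(\Lambda_+)\times{\rm O}(\Lambda_-)$ are
generated by traces of words in $E$ and the projection onto $\Lambda_+$. Those of
positive degree vanish, because the $\Lambda_+$-blocks of $E,E^2,E^3,\ldots$ are
$A,B,0,\ldots$. Thus $E$ is unstable for $\SO(W)$. By Lemma~\ref{covE}(3), the tensor $v$
is unstable for $G$. Hence $R$ is finite over $R'$.

\emph{The conductor.} By Example~\ref{ex2224}, the points with infinite stabilizer have
codimension at least two. Knop's theorem~\cite{Kno} therefore gives the canonical module
$\omega_R=R(-32/4)=R(-8)$. On the other hand $\omega_{R'}=R'(18-23)=R'(-5)$. Since
$\omega_R=\operatorname{Hom}_{R'}(R,\omega_{R'})$, the conductor $\mathfrak c$ is a
principal ideal of $R$ with a generator in $R'$ of degree three.

This generator is an eigenvector of the automorphism $\beta\mapsto-\beta$ of $R'$. So it
lies in $P$ or in $\CC\beta$. It does not vanish at the smooth point $o$, whereas all
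elements of degree three of $P$ do. Hence $\mathfrak c=\beta R$.

The ideal $\beta R\cap P$ is divisorial and thus equal to $hP$ for some $h$. It follows
that $\mathfrak c=\beta R'+hR'$, so $R=R'+R'w$ with $w=h/\beta$. The annihilator in $P$ of
$$
R/R'\cong\mathfrak c/\beta R'\cong hP/F_3P
$$
is $\mathfrak c\cap P=hP$. After scaling, this gives $F_3=h^2$. So $h$ has degree nine, and
the two stated relations hold. The ring they define is spanned over $P$ by
$1,\beta,\ldots,\beta^4,w$. It surjects onto $R$, which has rank six over $P$. Hence the
surjection is an isomorphism.
\end{proof}

\section{The general cases}\label{sec:general}

We call the reduced formats
$$
(2,m,m),\quad(3,3,3),\quad(3,3,4),\quad(2,2,2,2),\quad(2,2,2,3),\quad(2,2,2,4)
$$
\emph{exceptional}. We show that every other reduced format is $3$-principal. For three
factors, we first eliminate the largest factor from the inequality of Lemma~\ref{match}.
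Formats with more factors are then handled by merging two of them.

\subsection{The case of three factors}

\begin{proposition}\label{three}
Every non-exceptional reduced format $(a,b,c)$ is $3$-principal.
\end{proposition}

For these formats, $a\ge3$ and $4\le b\le c\le N/2$, where $N=ab$. For $0\le y\le N/2$, put
$$
\kappa_c(y)=cy-\Big\lfloor\tfrac18\big((2y+2c-N)_+\big)^2\Big\rfloor .
$$
This number is nondecreasing in $c\le N/2$. From $y+c-N/2\le2cy/N$ we also get
\begin{equation}\label{kappa}
\kappa_c(y)\ge cy(N-y)/N .
\end{equation}
Call a real function $f(j_1,j_2)$ on the $a\times b$ grid \emph{$c$-admissible} if it
changes sign under reflection in the center of the grid and, for each $y\le N/2$, its $y$
largest values have sum at most $\kappa_c(y)$. Put $S_i(x)=\sum_{j_i>x}f$.

\begin{lemma}\label{grid}
Suppose that a $c$-admissible function satisfies
$$
S_i(x)>2x(d_i-x)+4\qquad\text{for }i=1,2\text{ and }1\le x<d_i .
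$$
Then $V\setminus V^s$ has codimension at least three.
\end{lemma}

\begin{proof}
Tensors of rank less than $c$ in $\CC^N\otimes\CC^c$ have codimension $N-c+1\ge3$. Let $v$
be a non-stable tensor of rank $c$. After moving $v$ by $G$, there are traceless increasing
$\lambda_1,\lambda_2$, not both zero, for which the Pl\"ucker vector of $v$ has only
nonnegative weights.

Let $t=\lambda_1(j_1)+\lambda_2(j_2)$ be the weight on the grid. Bring $v$ into echelon form
with respect to increasing $t$, and let $U$ be the set of the $c$ pivots. Then
$\sum_{u\in U}t(u)\ge0$. Taking the numbers $-t(u)$ as the entries of $\lambda_3$, we have
$v\in G\cdot V_{\ge0}(\lambda)$. Only finitely many such sets occur. Suppose that one has
codimension at most two.

In Lemma~\ref{match}, the pairs inside $U$ cancel the roots of the third factor. Moreover,
no cell has weight below $-\sum_{i,x}\delta_{ix}$, where $i=1,2$. So
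$$
\sum_{u\in U,\,u'\notin U}\big(t(u)-t(u')\big)_+\le\sum_{i,x}\big(x(d_i-x)+2\big)\delta_{ix}.
$$
The sum of all the differences $t(u)-t(u')$ is $N\sum_Ut(u)\ge0$. Hence
\begin{equation}\label{cut}
\sum_{u\in U,\,u'\notin U}|t(u)-t(u')|\le\sum_{i,x}\big(2x(d_i-x)+4\big)\delta_{ix}.
\end{equation}
Let $Y$ be a subset of the grid with $y\le N/2$ elements, of which $z$ lie in $U$. The
number of pairs $(u,u')$ separated by $Y$ is
$$
cy-z(2y+2c-N-2z)\ \ge\ \kappa_c(y)\ \ge\ \Big|\sum_Yf\Big| .
$$
The outer inequality holds for all $Y$, by passing to complements. Apply it to
$Y=\{t>\theta\}$ and integrate over $\theta$. The left side of~\eqref{cut} is then at least
$\sum ft=\sum_{i,x}S_i(x)\delta_{ix}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{three}]
We have $n-c^2\ge(a-1)b^2$. Hence
$$
n-b^2-c^2\ge b^2,\qquad n-a^2-b^2-c^2\ge(a-2)b^2-a^2,\qquad
\frac n2-a^2\ge\frac n2-b^2\ge\frac{b^2}2 .
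$$
The middle bound is at least $7$ for $a=3$ and at least $a^2$ for $a\ge4$. Since $b\ge4$,
Lemma~\ref{finite} applies. It remains to bound $V\setminus V^s$.

The functions $f_i=c(2j_i-d_i-1)/d_i$ are $c$-admissible by~\eqref{kappa}, and so are their
convex combinations. For $\theta_1f_1+\theta_2f_2$ we have
$S_i(x)=\theta_in\,x(d_i-x)/d_i^2$. So Lemma~\ref{grid} applies whenever
$$
abc>2\psi(a)+2\psi(b),\qquad\psi(m)=m^2\,\frac{m+1}{m-1}.
$$
This holds for all $c\ge b$ if $a=3$, $b\ge9$, if $a=4$, $b\ge7$, and if $a\ge5$, $b\ge6$.

Nine pairs $(a,b)$ remain. Put $c_0=5$ for $(3,4)$ and $c_0=b$ for the others. Let $f$ be
the function $\frac83\big(j_1+j_2-\frac{a+b+2}2\big)$, truncated to the interval
$[-c_0,c_0]$. The table lists the positive values of $3f$, with multiplicities as exponents,
and the numbers $3S_i(x)=3S_i(d_i-x)$ for $1\le x\le d_i/2$.
\begin{center}
\begin{tabular}{llll}
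\toprule
$(a,b,c_0)$ & positive values of $3f$ & $3S_1$ & $3S_2$\\
\midrule
$(3,4,5)$ & $15,\,12^2,\,4^3$ & $27$ & $31,43$\\
$(3,5,5)$ & $15^3,\,8^3$ & $30$ & $38,61$\\
$(3,6,6)$ & $18^3,\,12^3,\,4^3$ & $36$ & $48,82,94$\\
$(3,7,7)$ & $21^3,\,16^3,\,8^3$ & $42$ & $58,103,127$\\
$(3,8,8)$ & $24^3,\,20^3,\,12^3,\,4^3$ & $48$ & $68,124,160,172$\\
$(4,4,4)$ & $12^3,\,8^3$ & $32,44$ & $32,44$\\
$(4,5,5)$ & $15^3,\,12^3,\,4^4$ & $42,57$ & $46,73$\\
$(4,6,6)$ & $18^3,\,16^3,\,8^4$ & $52,70$ & $60,102,118$\\
$(5,5,5)$ & $15^6,\,8^4$ & $53,83$ & $53,83$\\
\bottomrule
\end{tabular}
\end{center}
In each row, the partial sums of the second column are at most $3\kappa_{c_0}(y)$. For
instance, in the first row they are $15,27,39,43,47,51$, and the bounds are
$15,30,39,48,51,54$. The entries of the last two columns exceed $6x(d_i-x)+12$. So
Lemma~\ref{grid} applies for all $c\ge c_0$.

Only $(3,4,4)$ is left. Put $J=\frac14$ on the cells $(2,2,2)$, $(3,1,3)$ and $(3,3,1)$. On
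the other cells, put $J=1$ if $j_1+j_2+j_3\le6$ and $J=0$ otherwise. The slice sums of $4J$
are $40,21,14$ for $i=1$ and $37,21,13,4$ for $i=2,3$. Lemma~\ref{cert} applies with $s=2$.
\end{proof}

\subsection{The case of four or more factors}

\begin{proposition}\label{many}
Every non-exceptional reduced format is $3$-principal.
\end{proposition}

\begin{lemma}\label{small}
A format is $3$-principal if $2\sum d_i^2<n$, or if it is one of $(2,2,3,3)$, $(2,3,3,3)$
and $(2,2,2,2,2)$.
\end{lemma}

\begin{proof}
In the first case, the minimum in Lemma~\ref{finite} exceeds $d_k^2$. For small
$\varepsilon>0$, the function
$$
J(j)=(1+\varepsilon)\sum_i\frac{2d_i}n\big(d_i-j_i+\mathbf 1_{j_i=1}\big)
$$
has values in $[0,1]$. With $s=2$, the left side in Lemma~\ref{cert} equals $1+\varepsilon$
times the right side.

For the three listed formats, the minimum in Lemma~\ref{finite} is at least $9$. Put
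$J=1,\frac12,0$ according as $\sum(j_i-\frac{d_i+1}2)$ is negative, zero or positive. The
slice sums are
\begin{center}
\begin{tabular}{lll}
\toprule
format & $d_i=2$ & $d_i=3$\\
\midrule
$(2,2,3,3)$ & $\frac{23}2,\frac{13}2$ & $\frac{19}2,6,\frac52$\\[2pt]
$(2,3,3,3)$ & $17,10$ & $14,9,4$\\
$(2,2,2,2,2)$ & $11,5$ & \\
\bottomrule
\end{tabular}
\end{center}
and Lemma~\ref{cert} applies with $s=2$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{many}]
We use induction on $k$, starting from Proposition~\ref{three}. Let $k\ge4$, and let $d'$
arise from $d$ by replacing $d_1,d_2$ with their product. The image of $G$ in $\GL(V)$ is a
closed subgroup of the corresponding group for $d'$. So if $d'$ is $3$-principal, then so
is $d$. We may therefore assume that $d'$ is exceptional or not reduced.

If $d'$ is exceptional, then $d$ is $(2,2,3,3)$ or $(2,2,2,2,2)$. If $d'$ is not reduced,
then $d_3\cdots d_k<2d_1d_2$, which forces $k=4$ and $d_4<2d_1$. For $d_1=2$, the only
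non-exceptional solution is $(2,3,3,3)$. For $d_1\ge3$, we have $d_3\le d_4<2d_3$, and so
$$
2\sum d_i^2\le2(3d_3^2+d_4^2)\le8d_3d_4<n .
$$
In all cases Lemma~\ref{small} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{many} and Lemma~\ref{chern}, only exceptional formats can give complete
intersections.

For $(2,m,m)$, the invariants of $\SL_m\times\SL_m$ are freely generated by the coefficients
of the determinant of the pencil~\cite{Hap}. So $R_d$ is the invariant ring of the binary form
of degree $m$, with degrees multiplied by $m$. It is polynomial for $m\le4$, a hypersurface for
$m=5,6$, and not a complete intersection for $m\ge7$, see~\cite[Thm.~1]{Bra}. The degrees are
classical, see~\cite{BP}.

The formats $(3,3,3)$ and $(2,2,2,2)$ have polynomial invariant rings with the stated
degrees~\cite{Vin,Lit}. The three remaining formats are settled by Propositions~\ref{p334},
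\ref{p2223} and~\ref{p2224}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, E.~B. Vinberg, A.~G. Elashvili,
\emph{Orbits of greatest dimension in semi-simple linear Lie groups},
Funct. Anal. Appl. 1 (1967).

\bibitem{ABCH} D.~Arcara, A.~Bertram, I.~Coskun, J.~Huizenga,
\emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland
stability}, Adv. Math. 235 (2013).

\bibitem{BVW} V.~Baldoni, M.~Vergne, M.~Walter,
\emph{Computation of dilated Kronecker coefficients}, J. Symbolic Comput. 84 (2018).

\bibitem{Bra} L.~Braun,
\emph{Completing the classification of representations of $\SL_n$ with complete intersection
invariant ring}, arXiv:1812.01978.

\bibitem{BP} A.~E. Brouwer, M.~Popoviciu,
\emph{$\SL_2$-modules of small homological dimension}, Transform. Groups 16 (2011).

\bibitem{BRV} J.~Bryan, Z.~Reichstein, M.~Van Raamsdonk,
\emph{Existence of locally maximally entangled quantum states via geometric invariant theory},
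Ann. Henri Poincar\'e 19 (2018).

\bibitem{DO} I.~Dolgachev, D.~Ortland,
\emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem{Dre} J.-M. Dr\'ezet,
\emph{Cohomologie des vari\'et\'es de modules de hauteur nulle}, Math. Ann. 281 (1988).

\bibitem{Fog} J.~Fogarty,
\emph{Algebraic families on an algebraic surface II}, Amer. J. Math. 95 (1973).

\bibitem{Hap} D.~Happel,
\emph{Relative invariants of quivers of tame type}, J. Algebra 86 (1984).

\bibitem{HMSV} B.~Howard, J.~Millson, A.~Snowden, R.~Vakil,
\emph{A description of the outer automorphism of $S_6$, and the invariants of six points in
projective space}, J. Combin. Theory Ser. A 115 (2008).

\bibitem{KW} V.~Kac, K.~Watanabe,
\emph{Finite linear groups whose ring of invariants is a complete intersection},
Bull. Amer. Math. Soc. 6 (1982).

\bibitem{Kno} F.~Knop,
\emph{Der kanonische Modul eines Invariantenrings}, J. Algebra 127 (1989).

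\bibitem{Lit} P.~Littelmann,
\emph{Koregul\"are und \"aquidimensionale Darstellungen}, J. Algebra 123 (1989).

\bibitem{Lun} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{Nak} H.~Nakajima,
\emph{Representations of a reductive algebraic group whose algebras of invariants are complete
intersections}, J. Reine Angew. Math. 367 (1986).

\bibitem{SK} M.~Sato, T.~Kimura,
\emph{A classification of irreducible prehomogeneous vector spaces and their relative
invariants}, Nagoya Math. J. 65 (1977).

\bibitem{Sch} G.~W. Schwarz,
\emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem{Shm} D.~A. Shmelkin,
\emph{On representations of $\SL_n$ with algebras of invariants being complete intersections},
J. Lie Theory 11 (2001).

\bibitem{Vin} E.~B. Vinberg,
\emph{The Weyl group of a graded Lie algebra}, Math. USSR Izv. 10 (1976).

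\bibitem{You} A.~Young,
\emph{The irreducible concomitants of any number of binary quartics},
Proc. London Math. Soc. 30 (1899).

\end{thebibliography}

\end{document}
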